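\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\lmod}{\text{-}\mathsf{mod}}
\newcommand{\lproj}{\text{-}\mathsf{proj}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}

\title{Singularity categories of gentle algebras via the radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
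We give a short proof of Kalck's description of the Gorenstein projective modules and the singularity category of a finite dimensional gentle algebra. It rests on the computation of a one-dimensional space of stable morphisms into the radical. It needs no classification of modules or of syzygies, and it does not use the Gorenstein property.
\end{abstract}

\maketitle

\section{Introduction}

The singularity category of Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov} is what remains of the bounded derived category of an algebra once the perfect complexes are set to zero. For a gentle algebra $\Lambda$, Kalck \cite{Kalck} showed that it is a product of orbit categories $\cd^b(k\lmod)/[n]$, one for each oriented cycle with full relations. He also showed that the indecomposable non-projective Gorenstein projective (GP) modules are the left ideals $\Lambda\alpha$ generated by the arrows of these cycles.

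Kalck's proof extracts the GP modules from the classification of string and band modules \cite{WW, ButlerRingel} and examines the morphisms between them case by case. It then applies Buchweitz' equivalence, using the theorem of Gei{\ss} \& Reiten \cite{GeissReiten} that $\Lambda$ is Gorenstein. Chen, Shen \& Zhou \cite[Theorems 4.1 and 5.7]{CSZ} found a proof which applies more widely. In place of strings and bands, they use Zimmermann-Huisgen's theorem \cite{ZH} that second syzygies over monomial algebras are direct sums of left ideals generated by paths, and they develop a theory of perfect paths to decide which of these ideals are GP. X.-W.~Chen \cite{Chen18} gave a further approach to the singularity category, by a reduction to algebras with radical square zero \cite{Chen11}; see also \cite{CLW}. This reduction, too, starts from the structure of second syzygies.

This note shows that the classification step can be left out. The radical $J$ of $\Lambda$ is the direct sum of the left ideals generated by the arrows. If $\alpha$ lies on a cycle with full relations, then
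\[
\sHom_\Lambda(\Lambda\alpha,J)\cong\alpha\Lambda/\alpha J\cong k .
\]
So in the singularity category, morphisms between direct sums of these ideals are matrices over $k$, and their cones are again such sums. The simple modules are among these sums, because $\Lambda/J\cong J[1]$. Hence all objects are. Both parts of Kalck's theorem follow, and the list of GP modules is a consequence of the argument instead of its first step.

The closest earlier work is \cite{CSZ}. Our resolutions and the check that $\Lambda\alpha$ is GP are special cases of \cite[Lemma 3.1 and Proposition 4.3(4)]{CSZ}, and the formula above adapts \cite[Lemma 2.3]{CSZ}, with $J$ in place of a principal ideal. Hafezi \& Bahlekeh \cite{HB} and Honma \& Usui \cite{HU} obtain additive generators from the radical when the stable category of GP modules is assumed to be semisimple; we argue in the opposite direction. Our contribution is to deduce the whole theorem from the formula above. Apart from textbook material, we use one general lemma of Orlov, whose short proof is included.

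\section{Definitions and main result}

Throughout, $k$ is an arbitrary field and modules are finite dimensional left modules. Let $Q$ be a finite quiver. An arrow $\alpha\in Q_1$ runs from $s(\alpha)$ to $t(\alpha)$, the path $\beta\alpha$ traverses $\alpha$ first, and $e_i$ is the trivial path at the vertex $i$.

\begin{defn}
A finite dimensional algebra $\Lambda=kQ/I$ is \emph{gentle} if the following hold.
\begin{itemize}
\item[(G1)] No vertex is the source of more than two arrows or the target of more than two arrows.
\item[(G2)] The ideal $I$ is admissible and generated by paths of length two.
\item[(G3)] Among the paths of length two in $I$, no two have the same first arrow and no two have the same last arrow.
\item[(G4)] The same is true of the paths of length two outside $I$.
\end{itemize}
\end{defn}

\begin{ex}\label{Ex:Main}
The following bound quiver defines the gentle algebra $\Lambda_2$ of \cite[Section 3]{Kalck}:
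\[
\vcenter{\xymatrix@R=16pt@C=24pt{
 & 0 \ar[dl]_{u} \ar[dr]^{v} & \\
1 \ar@<0.5ex>[rr]^{a} && 2 \ar@<0.5ex>[ll]^{b}
}}
\qquad\qquad I=(ab,\,ba).
\]
\end{ex}

As in \cite{Kalck}, the category of \emph{Gorenstein projective} modules and the \emph{singularity category} are
\begin{align*}
\GP(\Lambda)&=\{M\in\Lambda\lmod \mid \Ext^i_\Lambda(M,\Lambda)=0 \text{ for all } i>0\},\\
\cd_{sg}(\Lambda)&=\cd^b(\Lambda\lmod)/K^b(\Lambda\lproj).
\end{align*}
We write $\sHom_\Lambda(M,N)$ for the space of homomorphisms modulo those which factor through a projective module. The next lemma holds for every finite dimensional algebra $\Lambda$.

\begin{lem}[{Orlov \cite[Proposition 1.11]{Orlov}}]\label{L:Orlov}
For $M\in\GP(\Lambda)$ and any module $N$, the natural map $\sHom_\Lambda(M,N)\to\Hom_{\cd_{sg}(\Lambda)}(M,N)$ is bijective.
\end{lem}

\begin{proof}
We follow Orlov. Truncating a projective resolution $P$ of $N$ gives triangles
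\[
P_{<n}\longrightarrow N\xrightarrow{\ s_n\ }(\Omega^nN)[n]\longrightarrow P_{<n}[1] \qquad (n\geq1).
\]
Any morphism from a bounded complex of projectives to $N$ factors through some $P_{<n}$. So if $s\colon N\to T$ has perfect cone, then some $s_n$ factors through $s$. By the calculus of fractions, every morphism $M\to N$ in $\cd_{sg}(\Lambda)$ therefore has the form $s_n^{-1}g$ with $g\in\Ext^n_\Lambda(M,\Omega^nN)$, and a homomorphism $f$ vanishes in $\cd_{sg}(\Lambda)$ exactly when $s_nf=0$ for some $n$. Up to sign, $f\mapsto s_nf$ is the composite of connecting maps
\[
\Hom_\Lambda(M,N)\to\Ext^1_\Lambda(M,\Omega N)\to\cdots\to\Ext^n_\Lambda(M,\Omega^nN).
\]
As $M\in\GP(\Lambda)$, the first map is onto and the others are bijective. The kernel of the first consists of the homomorphisms which factor through a projective.
\end{proof}

Now let $\Lambda=kQ/I$ be gentle. Let $\cc(\Lambda)$ be the set of \emph{cycles with full relations}: closed paths $c=\alpha_1\ldots\alpha_n$ with $n\geq1$ and no repeated arrow, taken up to rotation, such that $\alpha_i\alpha_{i+1}\in I$ for all $i\in\mathbb Z/n$. Put $l(c)=n$, and let $C\subseteq Q_1$ be the set of arrows on these cycles. For every arrow $\alpha$, put $R(\alpha)=\Lambda\alpha$.

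\begin{thm}[Kalck \cite{Kalck}]\label{T:Main}
For every gentle algebra $\Lambda$, the following hold.
\begin{itemize}
\item[(a)] Up to isomorphism, the indecomposable modules in $\GP(\Lambda)$ are the indecomposable projectives and the $R(\alpha)$ with $\alpha\in C$. The latter are non-projective and pairwise non-isomorphic.
\item[(b)] There is a triangle equivalence
\[
\cd_{sg}(\Lambda)\cong\prod_{c\in\cc(\Lambda)}\frac{\cd^b(k\lmod)}{[l(c)]},
\]
whose factors are triangulated orbit categories in the sense of Keller \cite{Keller}.
\end{itemize}
\end{thm}

The proof is given in Section \ref{S:Proof}, which is independent of Section \ref{S:Appl}.

\begin{rem}
Only (G2) and (G3) enter the proof. The statement in this generality also follows from \cite{CSZ}.
\end{rem}

\section{Applications and Examples}\label{S:Appl}

The Gorenstein property, which is an input in \cite{Kalck}, comes out of the same calculation; compare \cite[Section 5]{CSZ}.

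\begin{cor}[Gei{\ss} \& Reiten \cite{GeissReiten}]
A gentle algebra $\Lambda$ has finite injective dimension over itself on both sides.
\end{cor}

\begin{proof}
For $i\geq1$, the decomposition \eqref{E:Rad} of the radical $J$ gives
\[
\Ext^{i+1}_\Lambda(\Lambda/J,\Lambda)\cong\bigoplus_{\alpha\in Q_1}\Ext^i_\Lambda(R(\alpha),\Lambda).
\]
By Lemma \ref{L:Key}, this vanishes for large $i$. The same applies to the gentle algebra $\Lambda^{op}$.
\end{proof}

The image of any module $M$ in $\cd_{sg}(\Lambda)$ can be found by linear algebra. Along a cycle with full relations, $M$ is a periodic complex of vector spaces. For a relation $\beta\alpha\in I$ on such a cycle, let
\[
h_\alpha(M)=\dim_k\ \{m\in e_{t(\alpha)}M\mid \beta m=0\}\big/\alpha M
\]
be the dimension of its homology between $\alpha$ and $\beta$.

\begin{cor}\label{C:Mult}
In $\cd_{sg}(\Lambda)$, we have $M\cong\bigoplus_{\alpha\in C}R(\alpha)^{h_\alpha(M)}$.
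\end{cor}

\begin{proof}
By Lemmas \ref{L:Orlov}, \ref{L:Key} and \ref{L:Sums}, $M$ is a direct sum of the $R(\alpha)$ with multiplicities $\dim_k\sHom_\Lambda(R(\alpha),M)$. By \eqref{E:Seq}, evaluation at $\alpha$ identifies $\Hom_\Lambda(R(\alpha),M)$ with $\{m\in e_{t(\alpha)}M\mid\beta m=0\}$. By \eqref{E:Dual}, the maps which factor through a projective correspond to $\alpha\Lambda\cdot M=\alpha M$.
\end{proof}

\begin{ex}
In Example \ref{Ex:Main}, we have $C=\{a,b\}$. The modules $R(u)$ and $R(v)$ are projective, while $R(a)$ and $R(b)$ are the simple modules $S_2$ and $S_1$. Thus $\cd_{sg}(\Lambda)\cong\cd^b(k\lmod)/[2]$. Let $M$ have dimension vector $(d_0,d_1,d_2)$, and let $r$ be the sum of the ranks of $a$ and $b$ on $M$. Then Corollary \ref{C:Mult} gives $M\cong S_1^{d_1-r}\oplus S_2^{d_2-r}$ in $\cd_{sg}(\Lambda)$.
\end{ex}

\section{Proof}\label{S:Proof}

The paths outside $I$ form a basis of $\Lambda$, and the non-trivial ones span the radical $J$. Sorting these by their first arrow gives
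\begin{equation}\label{E:Rad}
J=\bigoplus_{\beta\in Q_1}R(\beta).
\end{equation}
Write $\sigma(\alpha)=\beta$ if $\beta\alpha$ is a path of length two in $I$. By (G3), $\sigma$ is an injective, partially defined map from $Q_1$ to itself. Its periodic orbits are the cycles in $\cc(\Lambda)$, so it permutes $C$.

Multiplication by an arrow, on either side, kills some basis paths and sends the others to distinct basis paths. By (G2), a composable basis path is killed exactly when the two arrows at the junction form a path in $I$. Hence the sequence
\begin{equation}\label{E:Seq}
0\longrightarrow R(\sigma(\alpha))\longrightarrow\Lambda e_{t(\alpha)}\xrightarrow{\ \cdot\,\alpha\ }R(\alpha)\longrightarrow0
\end{equation}
is exact, where the left term is $0$ if $\sigma(\alpha)$ is undefined. For the same reason,
\begin{equation}\label{E:Ann}
\{x\in e_{t(\alpha)}\Lambda\mid\sigma(\alpha)x=0\}=\alpha\Lambda\qquad\text{for }\alpha\in C.
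\end{equation}

\begin{lem}\label{L:Key}
If $\alpha\notin C$, then $R(\alpha)$ has finite projective dimension. If $\alpha\in C$, then $R(\alpha)\in\GP(\Lambda)$ and $\dim_k\sHom_\Lambda(R(\alpha),R(\beta))=\delta_{\alpha\beta}$ for all $\beta\in Q_1$.
\end{lem}

\begin{proof}
Splicing the sequences \eqref{E:Seq} gives a projective resolution
\[
\cdots\longrightarrow\Lambda e_{t(\sigma^2(\alpha))}\xrightarrow{\ \cdot\,\sigma^2(\alpha)\ }\Lambda e_{t(\sigma(\alpha))}\xrightarrow{\ \cdot\,\sigma(\alpha)\ }\Lambda e_{t(\alpha)}
\]
of $R(\alpha)$. If it is infinite, then $\sigma^i(\alpha)=\sigma^j(\alpha)$ for some $i<j$. Since $\sigma$ is injective, this gives $\alpha=\sigma^{j-i}(\alpha)$, so $\alpha\in C$.

Now let $\alpha\in C$. Applying $\Hom_\Lambda(-,\Lambda)$ to the resolution yields
\[
e_{t(\alpha)}\Lambda\xrightarrow{\ \sigma(\alpha)\,\cdot\ }e_{t(\sigma(\alpha))}\Lambda\xrightarrow{\ \sigma^2(\alpha)\,\cdot\ }e_{t(\sigma^2(\alpha))}\Lambda\longrightarrow\cdots.
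\]
By \eqref{E:Ann}, this complex has cohomology $\alpha\Lambda$ in degree zero and none elsewhere. So $R(\alpha)\in\GP(\Lambda)$ and, since $\alpha\Lambda\subseteq J$, evaluation at $\alpha$ gives
\begin{equation}\label{E:Dual}
\Hom_\Lambda(R(\alpha),J)=\Hom_\Lambda(R(\alpha),\Lambda)\cong\alpha\Lambda.
\end{equation}
The maps $R(\alpha)\to J$ which factor through a projective are the sums of composites $R(\alpha)\to\Lambda\to J$. Under \eqref{E:Dual}, they correspond to $\alpha\Lambda\cdot J=\alpha J$. By \eqref{E:Rad},
\[
\bigoplus_{\beta\in Q_1}\sHom_\Lambda(R(\alpha),R(\beta))=\sHom_\Lambda(R(\alpha),J)\cong\alpha\Lambda/\alpha J.
\]
The class of $\alpha$ is a basis of the right hand side, and it corresponds to the identity in the summand $\beta=\alpha$.
\end{proof}

By Lemmas \ref{L:Orlov} and \ref{L:Key} and the sequence \eqref{E:Seq}, the following hold in $\cd_{sg}(\Lambda)$:
\begin{equation}\label{E:Rules}
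\dim_k\Hom(R(\alpha),R(\beta))=\delta_{\alpha\beta},\qquad R(\alpha)[-1]\cong R(\sigma(\alpha))\qquad(\alpha,\beta\in C).
\end{equation}

\begin{lem}\label{L:Sums}
Every object of $\cd_{sg}(\Lambda)$ is isomorphic to a finite direct sum of objects $R(\alpha)$ with $\alpha\in C$.
\end{lem}

\begin{proof}
Let $\cs$ be the full subcategory of objects isomorphic to such sums, the empty sum included. By \eqref{E:Rules}, it is closed under $[1]$ and $[-1]$, and a morphism in $\cs$ is a family of matrices over $k$, one for each $\alpha\in C$. Row and column operations turn it into a direct sum of morphisms
\begin{equation}\label{E:Normal}
R(\alpha)\xrightarrow{\ 1\ }R(\alpha),\qquad R(\alpha)\longrightarrow0,\qquad 0\longrightarrow R(\alpha).
\end{equation}
So its cone lies in $\cs$, and $\cs$ is a triangulated subcategory.

For $\beta\notin C$, Lemma \ref{L:Key} gives $R(\beta)\cong0$ in $\cd_{sg}(\Lambda)$. Hence $\cs$ contains every simple module
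\[
\Lambda e_i/Je_i\cong(Je_i)[1]=\bigoplus_{s(\beta)=i}R(\beta)[1].
\]
By induction on length, it contains all modules and then all bounded complexes.
\end{proof}

\subsection{Proof of part (a)}
Projective modules are clearly GP. By Lemma \ref{L:Key}, the $R(\alpha)$ with $\alpha\in C$ are GP, non-projective and pairwise non-isomorphic. They are indecomposable, as they have simple top by \eqref{E:Seq}.

Conversely, let $M\in\GP(\Lambda)$ be indecomposable. By Lemma \ref{L:Sums}, it is isomorphic in $\cd_{sg}(\Lambda)$ to a direct sum $X$ of modules $R(\alpha)$ with $\alpha\in C$. Both $M$ and $X$ are GP, so Lemma \ref{L:Orlov} provides homomorphisms $f\colon M\to X$ and $g\colon X\to M$ such that $1_M-gf$ factors through a projective module $P$. Thus $M$ is a direct summand of $X\oplus P$, and the Krull--Schmidt theorem gives (a). \qed

\subsection{Proof of part (b)}
It remains to see that \eqref{E:Rules} and Lemma \ref{L:Sums} determine the triangulated category. This is well known (see \cite[Lemma 3.4]{Chen11}, which is also used in \cite{Kalck}), and the argument is as follows.

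Let $\ct$ be the product of orbit categories in (b). Choose an arrow $\alpha_c$ on each cycle $c$, and for $0\leq i<l(c)$ let $Y(\sigma^i(\alpha_c))$ be the object $k[-i]$ of the factor indexed by $c$. In this factor, $k[l(c)]\cong k$, and
\[
\Hom(k[i],k[j])=\bigoplus_{m\in\mathbb Z}\Hom_{\cd^b(k\lmod)}\bigl(k[i],k[j+m\,l(c)]\bigr)
\]
is $k$ if $i\equiv j$ modulo $l(c)$ and $0$ otherwise. So the objects $Y(\alpha)$ satisfy \eqref{E:Rules} as well. Every object of $\ct$ is a finite direct sum of them, because complexes of vector spaces split. Hence there is a $k$-linear equivalence $F\colon\cd_{sg}(\Lambda)\to\ct$ with $F(R(\alpha))=Y(\alpha)$.

By \eqref{E:Rules}, we can choose isomorphisms $F(R(\alpha)[1])\cong F(R(\alpha))[1]$. The only morphisms among the $R(\alpha)$ are scalars, so these choices extend additively to a natural isomorphism $F\circ[1]\cong[1]\circ F$. By \eqref{E:Normal}, every distinguished triangle of $\cd_{sg}(\Lambda)$ is isomorphic to a direct sum of triangles in which one term is zero and the morphism between the other two is invertible. The functor $F$ preserves this shape, and triangles of this shape are distinguished in any triangulated category. Therefore $F$ is a triangle equivalence. \qed

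\end{document}
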